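\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{examples}{Examples}[section]

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Martingale dimension as a function of $p$]{The martingale dimension of $p$-energies on metric measure spaces as a function of $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
On many metric measure spaces there is, for each $1<p<\infty$, a $p$-energy that satisfies a Poincar\'e inequality and a cutoff Sobolev inequality. Its martingale dimension $d_m(p)$ is the rank of the associated measurable cotangent bundle. In Cheeger's theory this rank is the same for all $p$. We show that in general it is not, and we determine how it can vary: a bounded function $\kappa:(1,\infty)\to\{1,2,\dots\}$ equals $d_m$ for some compact, geodesic and Ahlfors regular space if and only if all sets $\{\kappa\geq j\}$ are $F_\sigma$-sets. Necessity follows from a description of the rank by vector-valued Korevaar--Schoen functionals. The examples are conformal deformations of products of Laakso type spaces.
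\tableofcontents
\end{abstract}
\maketitle

\section{Introduction and setup}\label{S:Intro}

The subject of this paper is the dimension of the cotangent spaces of a metric measure space that carries a whole scale of Sobolev spaces. Each $p$-energy has its own energy measures, its own measurable field of cotangent spaces and hence its own dimension $d_m(p)$. One would like to speak of \emph{the} dimension of the first order calculus on the space, and this raises the question whether $d_m(p)$ is independent of $p$. As far as we know the question has been open. We answer it in the negative and characterize the bounded functions $p\mapsto d_m(p)$ that occur.

For $p=2$ the number $d_m(2)$ is the index of a Dirichlet form in the sense of Hino, \cite{Hino10}, and agrees with the martingale dimension of the associated diffusion. Kusuoka, \cite{Ku89}, showed that it is one on Sierpinski gaskets. Hino, \cite{Hino13}, bounded it by the spectral dimension on self-similar fractals, and Chen and Murugan, \cite{CM26}, recently removed the self-similarity. Eriksson-Bique and Murugan extended the notion to $p$-energies in \cite{EBM25}; their survey \cite{EBM26} describes the present state of the subject. On the planar Sierpinski carpet, where $p$-energies for all $p$ were constructed in \cite{MS}, Yang proves that the index is one as part of his work on uniqueness, \cite{Y26}. On complete doubling spaces with a $(1,1)$-Poincar\'e inequality $d_m(p)$ is, for every $p$, the dimension of Cheeger's differentiable structure, \cite{Ch99}. Without Poincar\'e inequalities weak gradients may degenerate for small $p$, as shown by Di Marino and Speight, \cite{DS15}. No degeneration of this kind takes place here, since we require scale invariant Poincar\'e and cutoff inequalities for every $p$.

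We use the following setup. By a \emph{regular space} we mean a compact geodesic metric space $X$ with more than one point, together with a Borel measure $m$ such that $m(B(x,r))\asymp r^\alpha$ for some $\alpha>0$ and all $x\in X$, $0<r\leq 1$. Balls are open, $AB$ is the ball with the same center as $B$ and $A$ times its radius, and $u_B$ is the $m$-mean of $u$ over $B$.

Let $1<p<\infty$, let $\mathcal{F}$ be a linear subspace of $L_p(X,m)$, and suppose that $\Gamma$ assigns a finite Borel measure $\Gamma(u)$ to each $u\in\mathcal{F}$. Put $\mathcal{E}(u):=\Gamma(u)(X)$ for $u\in\mathcal{F}$ and $\mathcal{E}(u):=\infty$ for all other $u\in L_p(X,m)$. If a finite measure $\widetilde{m}$ dominates the measures under consideration, we write $|du|:=(d\Gamma(u)/d\widetilde{m})^{1/p}$. We call $(\mathcal{F},\Gamma)$ a \emph{$p$-energy with walk dimension $\beta>0$} if the following conditions hold with constants $A,C\geq 1$.
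\begin{enumerate}
\item[(E1)] For every Borel set $Y$ the map $u\mapsto \Gamma(u)(Y)^{1/p}$ is a seminorm on $\mathcal{F}$.
\item[(E2)] $\mathcal{E}$ is lower semicontinuous on $L_p(X,m)$.
\item[(E3)] There is a subspace $\mathcal{C}\subset\mathcal{F}\cap C(X)$, dense in $\mathcal{F}$ for the norm $\|\cdot\|_{L_p}+\mathcal{E}^{1/p}$, such that for $u=(u_1,\dots,u_N)\in\mathcal{C}^N$ and $\Phi\in C^1(\mathbb{R}^N)$ we have $\Phi(u)\in\mathcal{C}$ and
\[|d\Phi(u)|\leq \sum_a|\partial_a\Phi(u)|\,|du_a|\quad \widetilde{m}\text{-a.e.}\]
\item[(E4)] (\emph{Poincar\'e inequality}) For every ball $B$ of radius $r\leq 1$ and every $u\in\mathcal{F}$,
\[\int_B|u-u_B|^p\,dm\leq Cr^\beta\,\Gamma(u)(AB).\]
\item[(E5)] (\emph{Cutoff Sobolev inequality}) For every ball $B$ of radius $r\leq 1$ there is $\varphi\in\mathcal{C}$ with $0\leq\varphi\leq 1$, $\varphi=1$ on $B$ and support in $AB$, such that for all $u\in\mathcal{C}$,
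\[\int_X|u|^p\,d\Gamma(\varphi)\leq C\,\Gamma(u)(AB)+Cr^{-\beta}\int_{AB}|u|^p\,dm.\]
\end{enumerate}
For $p=2$, conditions of type (E4) and (E5) are those that characterize sub-Gaussian heat kernel estimates, see \cite{AB15,BB04}. In the framework of $p$-Dirichlet spaces the cutoff Sobolev inequality can be replaced by an upper capacity bound, \cite{EB26}. We will not need this fact.

Given $u=(u_1,\dots,u_j)\in\mathcal{F}^j$, let $\widetilde{m}:=\sum_i\Gamma(u_i)$. By (E1) and differentiation of measures, $\lambda\mapsto|d(\lambda\cdot u)|(x)$ is a seminorm on $\mathbb{Q}^j$ for $\widetilde{m}$-a.e. $x$. It extends to $\mathbb{R}^j$ by continuity, and the extension provides a version of $|d(\lambda\cdot u)|$ for each real $\lambda$. The measure
\[\Delta(u):=\min_{|\lambda|=1}|d(\lambda\cdot u)|^p\;\widetilde{m}\]
is the same for any dominating measure. It lives on the set where the differentials of $u_1,\dots,u_j$ are linearly independent. The \emph{martingale dimension} is
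\[d_m(p):=\sup\left\lbrace j:\ \Delta(u)\neq 0\text{ for some }u\in\mathcal{F}^j\right\rbrace .\]
Passing to a dominating measure in order to argue fiber by fiber is a technique from the case $p=2$, see \cite{Hino10,HRT}. We will see in Section \ref{S:KS} that $\beta$, $\mathcal{F}$ and $d_m(p)$ are determined by the space and by $p$. Our main result is the following.

\begin{theorem}\label{T:main}
Let $n\geq 1$ and $\kappa:(1,\infty)\to\{1,\dots,n\}$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is a regular space that carries a $p$-energy for every $1<p<\infty$ and satisfies $d_m(p)=\kappa(p)$ for all $p$.
\item[(ii)] For each $j$ the set $\{p:\kappa(p)\geq j\}$ is a countable union of closed sets.
\end{enumerate}
The space in (i) can be chosen so that $\alpha$ and the walk dimensions do not depend on $\kappa$, once $n$ is fixed.
\end{theorem}

\begin{examples}\mbox{}
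\begin{enumerate}
\item[(i)] Every bounded $\kappa$ that is upper or lower semicontinuous occurs. Thus $d_m$ can be $n$ at one prescribed exponent and one at all others, or the other way round, and it need not be monotone.
\item[(ii)] There is a regular space with $d_m(p)=2$ for rational $p$ and $d_m(p)=1$ for irrational $p$. By Baire's theorem there is none with these values interchanged.
\end{enumerate}
\end{examples}

The examples are built from $n$ one-dimensional spaces in the manner of Laakso, \cite{La00}. For self-similar spaces of this kind Anttila, Eriksson-Bique and Shimizu, \cite{AES25}, constructed $p$-energies and found singularity phenomena between different exponents. We turn such a singularity into a tool. Our factors branch into sheets labelled $0$ and $1$, and the $p$-energy sees the label $1$ with a frequency that determines $p$. We may therefore prescribe the local geometry for each exponent separately, by letting it depend on the frequency observed over the preceding scales. In this way we decide, for each $p$ and each factor, whether the energy measure of the factor is equivalent or singular to the measure with which it enters the energies of the other factors. In the singular case the factor does not add to the dimension of the product. Singularity of energy measures on products was used for a different purpose in \cite{AE26}.

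Section \ref{S:KS} expresses $d_m(p)$ through Korevaar--Schoen functionals, and Section \ref{S:necessary} derives the implication (i)$\Rightarrow$(ii). The factors are defined in Section \ref{S:graphs} and the space in Section \ref{S:space}. Sections \ref{S:factor} and \ref{S:product} construct the energies, and in Section \ref{S:rank} we compute their martingale dimensions. The letters $c$ and $C$ denote positive constants that may depend on the space and on $p$, but not on positions or scales.

\section{Fibers and Korevaar--Schoen functionals}\label{S:KS}

In this section $(\mathcal{F},\Gamma)$ is a $p$-energy with walk dimension $\beta$ on a regular space $X$.

We first note that $\Gamma$ is local. Suppose $u\in\mathcal{C}$ equals a constant $a$ on an open set, $B$ is a ball with $AB$ inside this set, and $\varphi$ is as in (E5). Then $u-a=(1-\varphi)(u-a)$, and (E3) gives $|du|=0$ on $B$. By (E1), two functions in $\mathcal{C}$ that differ by a constant on an open set have the same energy measure there. Note also that (E5) with $u=1$ gives $\mathcal{E}(\varphi)\leq Cr^{\alpha-\beta}$.

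For a function $f$ and for $u\in L_p(X,m)^j$ set
\[\osc_p(f,B):=\Big(\frac{1}{m(B)}\int_B|f-f_B|^pdm\Big)^{1/p},\qquad K_{p,r}(u):=\int_X\min_{|\lambda|=1}\osc_p(\lambda\cdot u,B(x,r))^p\,m(dx).\]
For $j=1$ this is the usual Korevaar--Schoen functional, and the next lemma is well known, cf. \cite{Ba24,MS}. We include the short argument.

\begin{lemma}\label{L:scalar}
For all $f\in L_p(X,m)$,
\[c\,\mathcal{E}(f)\leq\liminf_{r\to 0}r^{-\beta}K_{p,r}(f)\leq\sup_{r\leq 1}r^{-\beta}K_{p,r}(f)\leq C\,\mathcal{E}(f).\]
In particular, $\beta$ is the largest number $\beta_p$ for which some nonconstant $f\in L_p(X,m)$ satisfies $K_{p,r}(f)=O(r^{\beta_p})$ as $r\to0$.
\end{lemma}

\begin{proof}
By (E4),
\begin{equation}\label{E:oscPI}
\osc_p(f,B(x,r))^p\leq Cr^{\beta-\alpha}\,\Gamma(f)(B(x,Ar)),\qquad f\in\mathcal{F},
\end{equation}
and integration gives the upper bound. For the lower bound let $B_a$ be the balls of radius $r$ around the points of a maximal $r$-separated set and $\varphi_a$ their cutoff functions. Put $\psi_a:=\varphi_a/\sum_b\varphi_b$ and $f_r:=\sum_af_{B_a}\psi_a$. By (E3), locality and bounded overlap, $\psi_a\in\mathcal{C}$ and $\mathcal{E}(\psi_a)\leq Cr^{\alpha-\beta}$. On $B_a$ we have $f_r-f_{B_a}=\sum_b(f_{B_b}-f_{B_a})\psi_b$, where only boundedly many $b$ contribute, all with $B_b\subset(A+2)B_a$. Summing over $a$ yields
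\[\mathcal{E}(f_r)\leq Cr^{-\beta}K_{p,(A+3)r}(f),\qquad \|f-f_r\|_{L_p}^p\leq CK_{p,(A+3)r}(f),\]
and (E2) gives the lower bound. Finally, $\mathcal{F}$ contains nonconstant cutoff functions, whereas $K_{p,r}(f)=o(r^\beta)$ forces $\mathcal{E}(f)=0$, so that $f$ is constant by (E4) and connectedness.
\end{proof}

For $j\geq2$ the minimizing $\lambda$ changes from ball to ball, so we need a lower bound that can be localized to an arbitrary family of small balls. We obtain it from lower semicontinuity, as in Cheeger's proof that Lipschitz functions are asymptotically harmonic, \cite{Ch99}, combined with De Giorgi's device of cutting off across a shell of small energy.

\begin{lemma}\label{L:visible}
For each $f\in\mathcal{C}$ there is a function $\varepsilon_f$ with $\lim_{r\to0}\varepsilon_f(r)=0$ and the following property. If $N\geq1$ is an integer and $(B_a)_a$ is a finite family of balls of radius $r\leq1$ such that the balls $2B_a$ are disjoint, then
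\[\sum_a\Gamma(f)(B_a)\leq\frac{C}{N}\sum_a\Gamma(f)(2B_a)+CN^\beta r^{\alpha-\beta}\sum_a\osc_p(f,2B_a)^p+\varepsilon_f(r).\]
The constant $C$ does not depend on $f$ or $N$.
\end{lemma}

\begin{proof}
Consider one ball $B_a=B(x,r)$. Divide $2B_a\setminus B_a$ into $N$ concentric shells of width $r/N$ and choose one, $Y_a$, with $\Gamma(f)(Y_a)\leq\Gamma(f)(2B_a)/N$. Let $s$ be its middle radius and $r':=r/(8AN)$. Take a maximal $r'$-separated subset $\{y_l\}_l$ of $B(x,s)$ and cutoff functions $\varphi_l$ for the balls $B(y_l,r')$. Put $\zeta_a:=\chi(\sum_l\varphi_l)$, where $\chi:\mathbb{R}\to[0,1]$ is a fixed $C^1$-function with $\chi(0)=0$ and $\chi=1$ on $[1,\infty)$.

Then $\zeta_a=1$ on $B(x,s)$, and $\zeta_a$ is supported in $B(x,s)\cup Y_a$. By locality only those $l$ contribute to $\Gamma(\zeta_a)$ for which $B(y_l,Ar')$ is not contained in $B(x,s)$. These balls lie in $Y_a$ and have bounded overlap. Hence (E3) and (E5) give
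\begin{equation}\label{E:shell}
\int_X|f-f_{2B_a}|^p\,d\Gamma(\zeta_a)\leq C\,\Gamma(f)(Y_a)+CN^\beta r^{\alpha-\beta}\osc_p(f,2B_a)^p.
\end{equation}

Now let $g:=f-\sum_a\zeta_a(f-f_{2B_a})$. This function is constant on each of the balls $B(x,s)\supset B_a$ and equals $f$ off the supports of the $\zeta_a$. On $Y_a$ we have $|dg|\leq|df|+|f-f_{2B_a}|\,|d\zeta_a|$. Therefore
\[\mathcal{E}(g)\leq\mathcal{E}(f)-\sum_a\Gamma(f)(B_a)+2^{p-1}\sum_a\Big(\Gamma(f)(Y_a)+\int_X|f-f_{2B_a}|^p\,d\Gamma(\zeta_a)\Big).\]
Moreover $\sup_X|f-g|\leq\omega(4r)$, where $\omega$ is the modulus of continuity of $f$. In view of (\ref{E:shell}) the lemma holds with
\[\varepsilon_f(r):=\mathcal{E}(f)-\inf\big\lbrace\mathcal{E}(h):h\in\mathcal{C},\ \sup_X|f-h|\leq\omega(4r)\big\rbrace,\]
which tends to zero by (E2).
\end{proof}

\begin{proposition}\label{P:vector}\mbox{}
\begin{enumerate}
\item[(i)] If $u\in\mathcal{F}^j$ and $\Delta(u)=0$, then $\lim_{r\to0}r^{-\beta}K_{p,r}(u)=0$.
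\item[(ii)] If $u\in\mathcal{C}^j$ and $\Delta(u)\neq0$, then $\liminf_{r\to0}r^{-\beta}K_{p,r}(u)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\widetilde{m}:=\sum_i\Gamma(u_i)$, so that $\Gamma(\lambda\cdot u)\leq C|\lambda|^p\,\widetilde{m}$, with constants now also depending on $j$.

To see (i), let $\varepsilon>0$. Using a fine net in the unit sphere we find unit vectors $\lambda_1,\dots,\lambda_M$ and a Borel partition $Y_1,\dots,Y_M$ of $X$ with $\sum_l\Gamma(\lambda_l\cdot u)(Y_l)<\varepsilon$. Approximating the $Y_l$ from inside by compact sets, we obtain a continuous partition of unity $(\chi_l)_l$ with $\sum_l\int\chi_l\,d\Gamma(\lambda_l\cdot u)<2\varepsilon$. Bound the minimum in $K_{p,r}(u)$ by the average over the $\lambda_l$ with weights $\chi_l(x)$. Then (\ref{E:oscPI}) and Fubini's theorem give
\[r^{-\beta}K_{p,r}(u)\leq C\sum_l\int_X\sup_{B(y,Ar)}\chi_l\;\Gamma(\lambda_l\cdot u)(dy),\]
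and the limit of the right hand side is at most $2C\varepsilon$.

For (ii), the balls of radius $r$ around a maximal $r$-separated set cover $X$ and split into boundedly many families with disjoint doubles. One of these families, $(B_a)_a$, satisfies $\sum_a\Delta(u)(B_a)\geq c\,\Delta(u)(X)$. Let $\Lambda$ be a finite $\delta$-net in the unit sphere. For each $a$ choose $\lambda_a\in\Lambda$ within distance $\delta$ of a unit vector that minimizes $\osc_p(\lambda\cdot u,2B_a)$. Since $2B_a\subset B(x,3r)$ for $x\in B_a$, we get from (\ref{E:oscPI}) that
\[r^{\alpha-\beta}\sum_a\osc_p(\lambda_a\cdot u,2B_a)^p\leq Cr^{-\beta}K_{p,3r}(u)+C\delta^p\,\widetilde{m}(X).\]
For each $\lambda\in\Lambda$ apply Lemma \ref{L:visible} to $\lambda\cdot u$ and the balls with $\lambda_a=\lambda$. As $\Delta(u)\leq\Gamma(\lambda\cdot u)$, summation yields
\[c\,\Delta(u)(X)\leq C\big(N^{-1}+N^\beta\delta^p\big)\widetilde{m}(X)+CN^\beta r^{-\beta}K_{p,3r}(u)+\sum_{\lambda\in\Lambda}\varepsilon_{\lambda\cdot u}(r).\]
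Choose first $N$ large, then $\delta$ small, and let $r$ tend to zero.
\end{proof}

\begin{corollary}\label{C:intrinsic}
We have $d_m(p)\geq j$ if and only if there are a Borel map $u:X\to[-1,1]^j$ and an integer $M\geq2$ such that
\begin{equation}\label{E:certificate}
\max_iK_{p,r}(u_i)\leq Mr^{\beta_p}\quad\text{and}\quad K_{p,r}(u)\geq M^{-1}r^{\beta_p}\quad\text{for all } 0<r\leq 1/M.
\end{equation}
In particular, $d_m(p)$ does not depend on the choice of the $p$-energy.
\end{corollary}

\begin{proof}
By Minkowski's inequality, $|\Delta(u)(X)^{1/p}-\Delta(v)(X)^{1/p}|\leq\sum_i\mathcal{E}(u_i-v_i)^{1/p}$. So if $d_m(p)\geq j$, there is $u\in\mathcal{C}^j$ with $\Delta(u)\neq0$, and by Lemma \ref{L:scalar} and Proposition \ref{P:vector} (ii) a multiple of $u$ satisfies (\ref{E:certificate}). Conversely, (\ref{E:certificate}) implies $u\in\mathcal{F}^j$ by Lemma \ref{L:scalar}, and then $\Delta(u)\neq0$ by Proposition \ref{P:vector} (i).
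\end{proof}

\section{Varying the exponent}\label{S:necessary}

Condition (\ref{E:certificate}) is stable under limits in $p$, and this gives the first half of Theorem \ref{T:main}. No uniformity in $p$ of the constants in (E4) and (E5) is assumed.

\begin{theorem}\label{T:necessary}
If a regular space carries a $p$-energy for every $1<p<\infty$, then $\{p:d_m(p)\geq j\}$ is an $F_\sigma$-set for every $j$.
\end{theorem}

\begin{proof}
Let $p<p'$. For bounded $f$ we have $K_{p',r}(f)\leq(2\sup|f|)^{p'-p}K_{p,r}(f)$, and H\"older's inequality gives $K_{p,r}(f)\leq CK_{p',r}(f)^{p/p'}$. Applying this to cutoff functions and using Lemma \ref{L:scalar} we obtain $\beta_p\leq\beta_{p'}\leq(p'/p)\beta_p$. Hence $p\mapsto\beta_p$ is continuous.

Let $H_M$ be the set of all $p\in[1+1/M,M]$ for which some $u:X\to[-1,1]^j$ satisfies (\ref{E:certificate}) with this $M$. By Corollary \ref{C:intrinsic} it suffices to show that $H_M$ is closed. Let $p_l\in H_M$ converge to $p$, with corresponding maps $u^{(l)}$. For small $r$ fix a finite Borel partition of $X$ subordinate to the balls $B_a$ of radius $r$ around a maximal $r$-separated set. Replacing $u^{(l)}$ on the piece belonging to $B_a$ by its mean over $B_a$ changes it in $L_1(X,m)$ by at most $Cr^{\beta_{p_l}/p_l}$, with $C$ independent of $l$. These step functions form a bounded subset of a finite dimensional space, so $(u^{(l)})_l$ is totally bounded in $L_1$. A subsequence converges $m$-a.e. to some $u:X\to[-1,1]^j$.

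Along this subsequence $\osc_{p_l}(\lambda\cdot u^{(l)},B)^{p_l}\to\osc_p(\lambda\cdot u,B)^p$ for every ball $B$, uniformly in $|\lambda|=1$. By bounded convergence both inequalities in (\ref{E:certificate}) pass to the limit for each fixed $r$. Thus $p\in H_M$.
\end{proof}

\section{Graphs associated with a set of exponents}\label{S:graphs}

We turn to the construction. Fix $n\geq1$, let $\gamma:=2^{1/n}$, and for $t\in\mathbb{R}$ put
\[P(t):=n-t+n\log_4(1+\gamma^t),\qquad q_t:=\frac{\gamma^t}{1+\gamma^t}.\]
Since $P'(t)=-1+q_t/2\in(-1,-\frac12)$, the function $P$ is a decreasing diffeomorphism of $\mathbb{R}$. Define
\begin{equation}\label{E:exponents}
\alpha:=P^{-1}(0),\qquad t(p):=P^{-1}(p),\qquad \beta(p):=\alpha-t(p),\qquad q(p):=q_{t(p)}.
\end{equation}
Then $\alpha>0$ and $p<\beta(p)<2p$, and $p\mapsto q(p)$ is a diffeomorphism from $(1,\infty)$ onto an open interval $U\subset(0,1)$.

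We will use three \emph{patterns},
\[\mathsf{R}=(01,\,01,\,01,\,01),\qquad \mathsf{S}=(01,\,0011,\,01),\qquad \mathsf{T}=(01,\,0,\,01,\,1,\,01).\]
Each entry of a pattern is a \emph{layer}, and each digit stands for an edge with that \emph{label}. Every pattern has four edges of each label, and its first and last layers are $01$.

Let $G_0$ be a single oriented edge. Suppose that the oriented multigraph $G_{k-1}$ is given and that each of its edges $e$, running from $e^-$ to $e^+$, has been assigned a pattern. In \emph{step $k$} we obtain $G_k$ as follows. Each vertex $v$ is replaced by two \emph{copies} $v0$ and $v1$. Each edge $e$ is replaced by the eight edges of its pattern, called its \emph{children}. Between any two consecutive layers there is one new vertex, at which all edges of the earlier layer end and all edges of the later layer start. The edge with label $a$ in the first layer starts at $e^-a$, and the edge with label $a$ in the last layer ends at $e^+a$.

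Edges of $G_k$ are said to have \emph{level} $k$, and $|e|$ denotes the number of labels $1$ on $e$ and its ancestors. Two edges of the same level \emph{touch} if they have a common vertex.

\begin{lemma}\label{L:touch}
All vertices have degree at most $6$. If $e$ and $e'$ touch, then so do their parents, and $|e|$ and $|e'|$ differ by at most one.
\end{lemma}

\begin{proof}
New vertices have degree at most $6$, and copying preserves degrees. Children of different edges can only meet at a copy of a common vertex of their parents. A vertex of degree larger than one is an iterated copy of a vertex that was new in some step $l$. All edges at such a vertex have the same ancestor of level $l-1$, and their labels after step $l$ are the indices of the successive copies.
\end{proof}

Given $p$, write $q=q(p)$, $\pi_0:=1-q$ and $\pi_1:=q$. For a layer $L$ let $\pi(L)$ be the sum of the numbers $\pi_a$ over the labels $a$ of its edges. The \emph{resistance} of a pattern $\sigma$ is
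\[\rho_\sigma:=\sum_{L\in\sigma}\pi(L)^{-1/(p-1)}.\]
Then $\rho_{\mathsf{S}}<3$, $\rho_{\mathsf{R}}=4$ and $\rho_{\mathsf{T}}>5$. Consequently there is a smooth function $\eta:U\to(0,1)$ such that, for every $p$,
\begin{equation}\label{E:balance}
\eta(q)\rho_{\mathsf{S}}+(1-\eta(q))\rho_{\mathsf{T}}=4.
\end{equation}

It remains to assign the patterns. Let $H\subset(1,\infty)$ be an $F_\sigma$-set.

\begin{lemma}\label{L:sets}
There are compact, possibly empty, sets $I_b\subset U$ and numbers $0<\delta_b<1$, $b\geq1$, with the following properties.
\begin{enumerate}
\item[(i)] If $\dist(x,I_b)<\delta_b$, then $x\in U$ and $x>\delta_b$.
\item[(ii)] If $p\notin H$, then $q(p)\in I_b$ for infinitely many $b$.
\item[(iii)] If $p\in H$, then $\dist(q(p),I_b)<\delta_b$ for only finitely many $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $U\setminus q(H)$ as a decreasing intersection of open sets $V_l\subset U$. Let $b$ enumerate the pairs $(l,a)$ of positive integers, and put
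\[I_b:=\{x:2^{-a-1}\leq\dist(x,\mathbb{R}\setminus V_l)\leq2^{-a}\},\qquad\delta_b:=2^{-a-2}.\]
For fixed $l$ these sets cover $V_l$, which gives (ii). If $\dist(x,I_b)<\delta_b$, then $\delta_b<\dist(x,\mathbb{R}\setminus V_l)<8\delta_b$. This gives (i). It also shows that for fixed $x$ and $l$ only finitely many $a$ are possible, and none if $x\notin V_l$. Hence (iii) holds.
\end{proof}

Choose integers $N_b\geq n4^b\delta_b^{-2}$ and group the steps into consecutive \emph{blocks}, block $b$ consisting of $2N_b+1$ steps. In the first $2N_b$ steps of the block all edges receive the pattern $\mathsf{R}$. We call the first $N_b$ of them \emph{test steps} and the next $N_b$ \emph{spacing steps}. For an edge present before the last step of the block, we read off two numbers from its line of descent:
\begin{itemize}
\item the proportion $\hat{q}_b$ of labels $1$ in the test steps;
\item the integer $y\in\{0,\dots,4^{N_b}-1\}$ whose base four digits are the layers chosen in the spacing steps.
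\end{itemize}
The block is called \emph{active} for this line of descent if $\dist(\hat{q}_b,I_b)<\delta_b/2$. In the last step we use
\[\mathsf{R}\ \text{ if the block is not active},\qquad \mathsf{S}\ \text{ if it is active and }y<\eta(\hat{q}_b)4^{N_b},\qquad\mathsf{T}\ \text{ otherwise}.\]
By Lemma \ref{L:sets} (i) this is well defined, and
\begin{equation}\label{E:manyones}
\text{an active block has at least $n$ labels $1$ in its test steps.}
\end{equation}

We denote by $\Omega(H)$ the compact space of all sequences $z=(e_k(z))_{k\geq0}$ in which each edge is a child of the preceding one. An edge is identified with the set of sequences that contain it. The graphs do not depend on $p$.

\section{The metric measure space}\label{S:space}

Let $H_1,\dots,H_n\subset(1,\infty)$ be $F_\sigma$-sets and $\Omega:=\Omega(H_1)\times\dots\times\Omega(H_n)$. A \emph{cell} of level $k$ is a product $Q=e^1\times\dots\times e^n$ of edges of level $k$, and $Q_k(z)$ is the cell of level $k$ that contains $z$. Two cells of the same level \emph{touch} if their edges touch in every coordinate. We assign to $Q$ the size
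\[\theta(Q):=4^{-k}\gamma^{|e^1|+\dots+|e^n|}.\]
The ratio of the size of a child to that of its parent lies in $[\frac14,\frac12]$. By Lemma \ref{L:touch} a cell touches boundedly many cells, and their sizes differ from its own by a factor of at most $2$.

A \emph{chain} is a finite sequence of cells of one level in which consecutive cells touch. Its \emph{cost} is the sum of their sizes. Let $d_l(z,z')$ be the least cost of a chain from $Q_l(z)$ to $Q_l(z')$, and put $d:=\limsup_{l\to\infty}d_l$.

\begin{lemma}\label{L:metric}
If $Q_k(z)$ and $Q_k(z')$ touch, then $d(z,z')\leq C\theta(Q_k(z))$. If they do not touch, then $d(z,z')\geq c\,\theta(Q_k(z))$.
\end{lemma}

\begin{proof}
Fix $l\geq k$. For edges of level at most $l$ we define \emph{spines} recursively. An edge of level $l$ is its own spine. For an edge of smaller level, choose in each layer of its pattern a child with the smallest label, and take the union of the spines of these children. The spine of an edge $e$ of level $k$ is then a path in $G_l$ from $e^-0\cdots0$ to $e^+0\cdots0$. By (\ref{E:manyones}) no block that begins after level $k$ is active along it. So at most one step uses a pattern other than $\mathsf{R}$, the path has at most $\frac54\cdot4^{l-k}$ edges $e'$, and $|e'|\leq|e|+1$ for each of them.

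Define the spine of a cell $Q$ as the product of the spines of its edges. Any two cells in it are joined by a chain of cost at most $C\theta(Q)$. Spines of touching cells contain touching cells. The $8^n$ children of $Q$ are connected under touching, and the spine of $Q$ contains the spine of one of them. Hence the spine of any child of $Q$ is joined to that of $Q$ at cost $C\theta(Q)$. It follows that $Q_l(z)$ is joined to the spine of $Q_k(z)$ at cost at most $C\sum_{i\geq k}\theta(Q_i(z))\leq2C\theta(Q_k(z))$. This proves the first assertion.

For the second, give the edges of $G_k$ unit length. Identifying copies of vertices and mapping the layers of each pattern onto equal consecutive parts of the parent edge defines a continuous map $G_l\to G_k$. It sends an edge $e'$ with ancestor $e$ onto a segment of $e$ of length at most $4^{k-l}(4/3)^h$, where $h$ counts the uses of $\mathsf{S}$ between $e$ and $e'$. By (\ref{E:manyones}) we have $|e'|-|e|\geq n(h-1)$. So this length is at most $\frac43\,4^{k-l}\gamma^{|e'|-|e|}$.

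Now take a chain from $Q_l(z)$ to $Q_l(z')$, and let $Q'_1,\dots,Q'_M$ be the cells that precede the first one whose ancestor of level $k$ does not touch $Q_k(z)$. In some coordinate the images of their edges connect two disjoint edges of $G_k$, so they have total length at least one. The ancestors of the $Q'_a$ have size at least $\theta(Q_k(z))/2$. Therefore $1\leq\frac83\sum_a\theta(Q'_a)/\theta(Q_k(z))$.
\end{proof}

Thus $d$ is a continuous pseudometric on $\Omega$. Let $X$ be the compact metric space obtained by identifying points at distance zero. By Lemma \ref{L:metric}, a chain of level $l$ and least cost yields a sequence of points from $z$ to $z'$ with steps at most $C2^{-l}$ and total length at most $Cd_l(z,z')$. By the Arzel\`a--Ascoli argument, $z$ and $z'$ are joined by a curve of length at most $Cd(z,z')$. We replace $d$ by the induced length metric. This makes $X$ geodesic and only changes the constants in Lemma \ref{L:metric}.

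The union of the cells that touch $Q$ is called the \emph{star} $Q^\ast$ of $Q$, and the union of their stars is denoted by $Q^{\ast\ast}$. By Lemma \ref{L:metric} there is $A\geq1$ such that for every ball $B\subset X$ of radius $r\leq1$ we can find a cell $Q$ with
\begin{equation}\label{E:stars}
\theta(Q)\asymp r,\qquad B\subset Q^\ast\subset Q^{\ast\ast}\subset AB.
\end{equation}
Here subsets of $\Omega$ stand for their images in $X$.

Since every pattern has four edges of each label, for $0<q<1$ the formula
\[\mu_q(e):=4^{-k}q^{|e|}(1-q)^{k-|e|},\qquad e\text{ of level }k,\]
defines a probability measure on each factor. For the product of these measures with $q=q_t$ we have
\begin{equation}\label{E:mass}
\mu_{q_t}^{\otimes n}(Q)=4^{-kP(t)}\,\theta(Q)^t,\qquad Q\text{ of level }k.
\end{equation}
Let $m$ be the measure with $t=\alpha$, so that $m(Q)=\theta(Q)^\alpha$. By (\ref{E:stars}), $X$ with the image of $m$ is a regular space.

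\begin{remark}\label{R:null}
If two different points of $\Omega$ have distance zero, then in some coordinate their edges are eventually different but touch. From then on only first and last layers are chosen in that coordinate. For all measures on the factors used in this paper, the layers in the test steps are independent and uniformly distributed, so such points form a null set. We may therefore regard our measures as measures on $\Omega$ or on $X$, as convenient.
\end{remark}

\section{Energy measures and derivatives on one factor}\label{S:factor}

In this section we fix $p$ and $q=q(p)$ and work on a single factor $\Omega(H)$. We write $\mu:=\mu_q$, and define the \emph{conductance} of an edge of level $k$ by $\mathsf{c}(e):=4^{kp}\mu(e)$.

Consider an edge $e$ present after the test steps of a block but before its last step. Let $\bar\rho(e)$ be the mean of the resistance of the pattern used in the last step, taken over all values of $y$ that are compatible with the layers chosen so far. We write $\bar\rho_b$ for its value immediately after the test steps of block $b$. This is a function of $\hat{q}_b$.

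To each layer $L$ in the pattern $\sigma$ of an edge $e$ we assign a \emph{share}, namely
\[\frac14\ \text{ in a test step},\qquad\frac{\bar\rho(e')}{4\bar\rho(e)}\ \text{ in a spacing step},\qquad\frac{\pi(L)^{-1/(p-1)}}{\rho_\sigma}\ \text{ in a last step},\]
where $e'$ is either child in $L$. The shares of the layers of $e$ add up to one. They are bounded below, and hence bounded above by some $\vartheta<1$, with bounds depending only on $p$.

Define the \emph{length} $s$ and the \emph{flow} $J$ to be one on $G_0$. For a child $e'$ of $e$ with label $a$ in the layer $L$, let $s(e')$ be $s(e)$ times the share of $L$, and let $J(e'):=J(e)\pi_a/\pi(L)$. Then
\[\nu(e):=J(e)s(e)\]
defines a probability measure on $\Omega(H)$. Under both $\mu$ and $\nu$ the choices made in different blocks are independent, and the labels in the test steps are independent and equal to $1$ with probability $q$. By the choice of $N_b$ and Chebyshev's inequality, under either measure
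\begin{equation}\label{E:chebyshev}
\mathbb{E}|\hat{q}_b-q|\leq2^{-b},\qquad\mathbb{P}\big(|\hat{q}_b-q|\geq\delta_b/2\big)\leq4^{-b}.
\end{equation}

\begin{proposition}\label{P:dichotomy}
If $p\in H$, then $\nu$ and $\mu$ are equivalent. If $p\notin H$, they are mutually singular.
\end{proposition}

\begin{proof}
Let $p\in H$. By Lemma \ref{L:sets} (iii), (\ref{E:chebyshev}) and the Borel--Cantelli lemma, almost surely only finitely many blocks are active, for either measure. In a block that is not active all shares are $\frac14$, and the transition probabilities of $\mu$ and $\nu$ agree. So on the event that no block after the $b$-th is active, $\nu$ has the positive density $\nu(e_k(z))/\mu(e_k(z))$ with respect to $\mu$, where $k$ is the last level of block $b$. This gives the equivalence.

Let $p\notin H$, and let $Y_b$ be the event that $\mathsf{T}$ is used in block $b$. Condition on the test labels, suppose the block is active, and let $\tau$ be the proportion of values of $y$ that lead to $\mathsf{T}$. The conditional probability of $Y_b$ is $\tau$ under $\mu$ and $\tau\rho_{\mathsf{T}}/\bar\rho_b$ under $\nu$. As $\bar\rho_b=(1-\tau)\rho_{\mathsf{S}}+\tau\rho_{\mathsf{T}}$, the difference is $\tau(1-\tau)(\rho_{\mathsf{T}}-\rho_{\mathsf{S}})/\bar\rho_b$.

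Along the infinitely many $b$ with $q\in I_b$, the block is active with probability tending to one, and $\tau\to1-\eta(q)\in(0,1)$ in probability. Hence $\mu(Y_b)$ and $\nu(Y_b)$ have different limits along this sequence. The events $Y_b$ are independent under both measures, and the strong law of large numbers shows that $\mu\perp\nu$.
\end{proof}

This is an instance of Kakutani's dichotomy, \cite{Ka48}. The purpose of (\ref{E:balance}) is that the active blocks, while able to make $\nu$ singular, leave the scaling of conductances unchanged. The next lemma makes this precise. It holds for all edges, including those whose ancestry is very untypical for the given $p$.

\begin{lemma}\label{L:weight}
There is a $\nu$-a.e. positive and finite function $W$ on $\Omega(H)$ such that for all edges $e$,
\[\int_eW\,d\nu\asymp\mathsf{c}(e)s(e)^p,\qquad\Big(\int_eW^{-1/(p-1)}d\nu\Big)^{p-1}\asymp\frac{J(e)^p}{\mathsf{c}(e)}.\]
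\end{lemma}

\begin{proof}
Put $W(e):=\mathsf{c}(e)s(e)^{p-1}/J(e)$. On passing from $e$ to a child $e'$ this number is multiplied by $1$ in a test step, by $(\bar\rho(e')/\bar\rho(e))^{p-1}$ in a spacing step, and by $(4/\rho_\sigma)^{p-1}$ in a last step with pattern $\sigma$. So block $b$ contributes the factor $w_b:=(4/\bar\rho_b)^{p-1}$, and any initial part of a block contributes a factor that is bounded above and below.

If block $b$ is not active, then $\bar\rho_b=4$. The function $\eta$ is smooth and bounded, so $|\eta(x)-\eta(q)|\leq C|x-q|$ for all $x\in U$. For an active block (\ref{E:balance}) therefore gives $|\bar\rho_b-4|\leq C(|\hat{q}_b-q|+4^{-N_b})$. By (\ref{E:chebyshev}), $\int|w_b-1|\,d\nu\leq C2^{-b}$. Hence $W:=\prod_bw_b$ converges $\nu$-a.e. to a positive limit.

The $w_b$ are independent and uniformly bounded above and below, and for each fixed real $a$ we have $\int w_b^a\,d\nu=1+O(2^{-b})$. Using this also with $2a$, we see that the products $\prod_{b\geq b_0}w_b^a$ converge in $L_1(\nu)$ and have integrals comparable to one, uniformly in $b_0$. The blocks that begin after the level of $e$ are independent of the event $e$. Consequently $\int_eW^ad\nu\asymp W(e)^a\nu(e)$. The cases $a=1$ and $a=-1/(p-1)$ are the assertions.
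\end{proof}

Given a function $f$ on the vertices of some $G_k$, extend it to the vertices of all later graphs as follows. Copies inherit the value of the original vertex, and the increment of $f$ along an edge is divided among its layers according to their shares. The limit $f(z):=\lim_lf(e_l(z)^-)$ is called a \emph{spline} of level $k$. Its derivative
\[Df(z):=\frac{f(e_l(z)^+)-f(e_l(z)^-)}{s(e_l(z))}\]
does not depend on $l\geq k$. The oscillation of $f$ on the union of two touching edges of level $l$ is $O(\vartheta^l)$. Let $\mathcal{A}$ be the space of functions $f=\Phi(f_1,\dots,f_N)$ with splines $f_a$ and $\Phi\in C^1(\mathbb{R}^N)$, and put $Df:=\sum_a\partial_a\Phi(f_1,\dots,f_N)Df_a$.

A vertex $v$, an edge at $v$ and a sequence $\omega\in\{0,1\}^{\mathbb{N}}$ determine a point of $\Omega(H)$, given by the descendants at $v\omega_1$, $v\omega_1\omega_2$, and so on. The value $f(v\omega)$ of $f\in\mathcal{A}$ at this point does not depend on the edge. Let $\bar{f}(v)$ be the mean of $f(v\omega)$ when the $\omega_l$ are independent with distribution $(\pi_0,\pi_1)$. Then
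\begin{equation}\label{E:copies}
\bar{f}(v)=\pi_0\bar{f}(v0)+\pi_1\bar{f}(v1).
\end{equation}

\begin{lemma}\label{L:factorPI}
For $f\in\mathcal{A}$ and every edge $e$ of level $k$,
\begin{equation}\label{E:fundamental}
J(e)\big(\bar{f}(e^+)-\bar{f}(e^-)\big)=\int_eDf\,d\nu
\end{equation}
and
\begin{equation}\label{E:factorPI}
\int_e|f-\bar{f}(e^\pm)|^p\,d\mu\leq C4^{-kp}\int_e|Df|^p\,W\,d\nu.
\end{equation}
In particular, $Df$ does not depend on the representation of $f$.
\end{lemma}

\begin{proof}
The flow through each layer of $e$ is $J(e)$, and in the first and last layers it is divided in the proportions $\pi_0,\pi_1$. By (\ref{E:copies}) the left hand side of (\ref{E:fundamental}) is thus the sum of the same expressions for the children of $e$, and hence for its descendants $e'$ of any level $l$. For large $l$ the splines $f_a$ are constant on the points $e'^\pm\omega$, so that
\[\bar{f}(e'^+)-\bar{f}(e'^-)=s(e')\big(Df(z)+o(1)\big),\qquad z\in e',\]
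uniformly as $l\to\infty$. This proves (\ref{E:fundamental}), which determines the continuous function $Df$.

Write $\Gamma_e:=\int_e|Df|^pW\,d\nu$. By (\ref{E:fundamental}), H\"older's inequality and Lemma \ref{L:weight},
\begin{equation}\label{E:increment}
|\bar{f}(e^+)-\bar{f}(e^-)|^p\leq C\,\Gamma_e/\mathsf{c}(e).
\end{equation}
The children of $e$ form a connected graph, and their conductances are comparable to $\mathsf{c}(e)$. Applying (\ref{E:increment}) to them and using (\ref{E:copies}), we get $|\bar{f}(e'^-)-\bar{f}(e^-)|^p\leq C\Gamma_e/\mathsf{c}(e)$ for each child $e'$. Since $\bar{f}(e_l(z)^-)\to f(z)$, telescoping gives
\[\|f-\bar{f}(e^-)\|_{L_p(e,\mu)}\leq C\sum_{l\geq k}\Big(\sum_{e'}\frac{\mu(e')}{\mathsf{c}(e')}\,\Gamma_{e'}\Big)^{1/p}=C\sum_{l\geq k}4^{-l}\,\Gamma_e^{1/p},\]
where $e'$ runs through the descendants of $e$ of level $l$. Together with (\ref{E:increment}) this proves (\ref{E:factorPI}).
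\end{proof}

\section{Energies on the product and closability}\label{S:product}

We return to the space $X$ of Section \ref{S:space}. Fix $p$ and write $t=t(p)$ and $\beta=\beta(p)$. Let $\mu^i$, $\nu^i$ and $W_i$ be the objects of Section \ref{S:factor} for the $i$-th factor. From now on $\mu:=\mu^1\otimes\dots\otimes\mu^n$, and $\nu_i$ is the product measure obtained from $\mu$ by replacing $\mu^i$ with $\nu^i$. By (\ref{E:exponents}) and (\ref{E:mass}), for a cell $Q$ of level $k$,
\begin{equation}\label{E:scaling}
4^{kp}\mu(Q)=\theta(Q)^t=\theta(Q)^{-\beta}m(Q).
\end{equation}

A spline of one coordinate defines a continuous function on $X$, by Lemma \ref{L:metric}. Let $\mathcal{C}$ be the space of all $C^1$-functions of finitely many such splines. If all coordinates but the $i$-th are frozen, $f\in\mathcal{C}$ becomes a member of $\mathcal{A}$. Denote its derivative by $D_if$ and put
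\begin{equation}\label{E:Gamma}
\Gamma(f):=\sum_{i=1}^n|D_if|^p\,W_i\,\nu_i.
\end{equation}

Let $\langle f\rangle_Q$ be the $\mu$-mean of $f$ over $Q=e^1\times\dots\times e^n$. By a \emph{face mean} of $f$ on $Q$ we understand the number obtained by forming $\bar{f}(v)$ in the $i$-th coordinate, where $v$ is an end of $e^i$, and then taking the means over the edges $e^l$, $l\neq i$, with respect to the measures $\mu^l$.

\begin{lemma}\label{L:cell}
Let $f\in\mathcal{C}$ and let $Q$ be a cell of level $k$.
\begin{enumerate}
\item[(i)] If $a$ is a face mean of $f$ on $Q$, or $a=\langle f\rangle_{Q'}$ for a child $Q'$ of $Q$, then
\[|a-\langle f\rangle_Q|^p\leq C\theta(Q)^{-t}\,\Gamma(f)(Q).\]
\item[(ii)] Let $0<\xi<1$, and let $\tau$ be a measure on $Q$ such that $\tau(Q')\leq M\xi^{l-k}\theta(Q')^t$ for all cells $Q'\subset Q$ of level $l\geq k$. Then
\[\int_Q|f-\langle f\rangle_Q|^p\,d\tau\leq C_\xi M\,\Gamma(f)(Q).\]
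\item[(iii)] We have $\int_Q|f-\langle f\rangle_Q|^p\,dm\leq C\theta(Q)^\beta\,\Gamma(f)(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Average over one coordinate at a time. Each averaging is a contraction of $L_p(Q,\mu)$, so (\ref{E:factorPI}) gives
\[\int_Q|f-\langle f\rangle_Q|^p\,d\mu\leq C4^{-kp}\,\Gamma(f)(Q).\]
Together with (\ref{E:scaling}) and $\mu(Q')\asymp\mu(Q)$ this proves (i) for children. For face means (i) follows from (\ref{E:factorPI}), Jensen's inequality and (\ref{E:scaling}).

Since $\langle f\rangle_{Q_l(z)}\to f(z)$, telescoping and (i) yield
\[\|f-\langle f\rangle_Q\|_{L_p(Q,\tau)}\leq C\sum_{l\geq k}\Big(\sum_{Q'}\tau(Q')\theta(Q')^{-t}\,\Gamma(f)(Q')\Big)^{1/p},\]
with $Q'\subset Q$ of level $l$. This implies (ii). Finally $m(Q')=\theta(Q')^{\beta}\theta(Q')^t\leq\theta(Q)^\beta2^{-\beta(l-k)}\theta(Q')^t$, so (iii) is a special case of (ii).
\end{proof}

The measures $\nu_i$ are singular with respect to $m$, so closability needs an argument.

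\begin{lemma}\label{L:closable}
The operator $(D_1,\dots,D_n)$ with domain $\mathcal{C}$ is closable from $L_p(X,m)$ to $\bigoplus_iL_p(X,W_i\nu_i)$.
\end{lemma}

\begin{proof}
Let $f_a\in\mathcal{C}$ converge to zero in $L_p(X,m)$, and let $D_if_a\to g_i$ in $L_p(X,W_i\nu_i)$ for each $i$. Fix a cell $Q$ of level $k$, a coordinate $i$ and an end $v$ of $e^i$. Let $l\geq k$. By (\ref{E:copies}) the corresponding face mean on $Q$ is a convex combination of face means on those cells $Q'\subset Q$ of level $l$ whose $i$-th edge has an iterated copy of $v$ as an end. The weights are $\tau(Q')=4^{l-k}\mu(Q')/\mu(Q)$.

By Lemma \ref{L:cell} (i) and (iii), a face mean of $f_a$ on $Q'$ differs from its $m$-mean over $Q'$ by at most $C(\theta(Q')^{-t}\Gamma(f_a)(Q'))^{1/p}$. The $m$-means tend to zero as $a\to\infty$. By Jensen's inequality and (\ref{E:scaling}), the weighted sum of the errors is at most
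\[C\Big(\sum_{Q'}\tau(Q')\theta(Q')^{-t}\,\Gamma(f_a)(Q')\Big)^{1/p}\leq C\Big(\frac{4^{-k-l(p-1)}}{\mu(Q)}\,\sup_a\Gamma(f_a)(X)\Big)^{1/p}.\]
Since $l$ is arbitrary and $p>1$, all face means of $f_a$ on $Q$ tend to zero. By (\ref{E:fundamental}), $\int_QD_if_a\,d\nu_i\to0$. Lemma \ref{L:weight} shows that $L_p(X,W_i\nu_i)$ embeds continuously into $L_1(X,\nu_i)$. Hence $\int_Qg_i\,d\nu_i=0$ for all cells $Q$, and $g_i=0$.
\end{proof}

Let $\mathcal{F}$ be the domain of the closure, and define $\Gamma$ on $\mathcal{F}$ by (\ref{E:Gamma}).

\begin{theorem}\label{T:energy}
$(\mathcal{F},\Gamma)$ is a $p$-energy on $X$ with walk dimension $\beta(p)$.
\end{theorem}

\begin{proof}
Conditions (E1) and (E3) follow from Minkowski's inequality and the chain rule for the $D_i$. The graph of the closure is a closed subspace of a reflexive space, so weak compactness gives (E2).

Let $B$ be a ball of radius $r\leq1$, let $Q$ be a cell as in (\ref{E:stars}), say of level $k$, and let $f\in\mathcal{C}$. A cell $Q'$ that touches $Q$ can be reached from $Q$ by changing one edge at a time. The intermediate cells lie in $Q^\ast$, and consecutive ones have a face mean in common. By Lemma \ref{L:cell} (i),
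\[|\langle f\rangle_{Q'}-\langle f\rangle_Q|^p\leq Cr^{-t}\,\Gamma(f)(Q^\ast).\]
With Lemma \ref{L:cell} (iii) we obtain $\int_{Q^\ast}|f-\langle f\rangle_Q|^pdm\leq Cr^\beta\Gamma(f)(Q^\ast)$. This proves (E4) on $\mathcal{C}$, and by density on $\mathcal{F}$.

For (E5) write $Q=e^1\times\dots\times e^n$. Let $\varphi_i$ be the spline of level $k$ that is one at the ends of all edges touching $e^i$ and zero at all other vertices. The product $\varphi:=\varphi_1\cdots\varphi_n$ belongs to $\mathcal{C}$, takes values in $[0,1]$, equals one on $Q^\ast$ and is supported in $Q^{\ast\ast}$. On an edge $e$ of level $k$ we have $|D\varphi_i|\leq1/s(e)$, and its descendants $e'$ of level $l$ satisfy $s(e')\leq\vartheta^{l-k}s(e)$. So Lemma \ref{L:weight} and (\ref{E:scaling}) give
\[\Gamma(\varphi)(Q')\leq C\vartheta^{p(l-k)}\theta(Q')^t\]
for every cell $Q'$ of level $l\geq k$. Let $\widetilde{Q}\subset Q^{\ast\ast}$ be a cell of level $k$. Using Lemma \ref{L:cell} (ii) and then (iii),
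\[\int_{\widetilde{Q}}|f|^p\,d\Gamma(\varphi)\leq C\,\Gamma(f)(\widetilde{Q})+Cr^t|\langle f\rangle_{\widetilde{Q}}|^p\leq C\,\Gamma(f)(\widetilde{Q})+Cr^{-\beta}\int_{\widetilde{Q}}|f|^p\,dm.\]
Summing over $\widetilde{Q}$ proves (E5).
\end{proof}

\section{Computation of the martingale dimension}\label{S:rank}

The fibers of the energy (\ref{E:Gamma}) can be read off from Proposition \ref{P:dichotomy}.

\begin{theorem}\label{T:rank}
For the space $X$ associated with $H_1,\dots,H_n$ and every $1<p<\infty$,
\[d_m(p)=\max\big\lbrace1,\ \#\{i:p\in H_i\}\big\rbrace.\]
\end{theorem}

\begin{proof}
Let $I:=\{i:p\in H_i\}$ and $\widetilde{m}:=\sum_i\nu_i$, and let $v_i$ be the density of $W_i\nu_i$ with respect to $\widetilde{m}$. For $u\in\mathcal{F}^j$ we have
\[|d(\lambda\cdot u)|^p=\sum_{i=1}^n|\lambda\cdot D_iu|^p\,v_i.\]
This vanishes for some unit vector $\lambda$ at each point where fewer than $j$ of the $v_i$ are positive.

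Let $i\notin I$. The $i$-th marginal of $\nu_i$ is $\nu^i$, whereas that of any other $\nu_l$ is $\mu^i$. By Proposition \ref{P:dichotomy}, $\nu_i$ is singular to all other $\nu_l$. So at $\widetilde{m}$-a.e. point either exactly one $v_i$ is positive, or all indices with $v_i>0$ belong to $I$. This gives $d_m(p)\leq\max\{1,\#I\}$.

For the converse let $h_i$ be the spline of level zero in the $i$-th coordinate with values $0$ and $1$ at the ends of $G_0$. Then $D_ih_i=1$ and $D_lh_i=0$ for $l\neq i$. In particular $\Gamma(h_1)\neq0$, so $d_m(p)\geq1$. If $I$ is not empty, put $h:=(h_i)_{i\in I}$, so that
\[|d(\lambda\cdot h)|^p=\sum_{i\in I}|\lambda_i|^p\,v_i.\]
By Proposition \ref{P:dichotomy} the measures $W_i\nu_i$, $i\in I$, are all equivalent to $\mu$. Hence the $v_i$, $i\in I$, are simultaneously positive on a set of positive $\widetilde{m}$-measure, and $\Delta(h)\neq0$.
\end{proof}

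We can now prove Theorem \ref{T:main}.

\begin{proof}
The implication (i)$\Rightarrow$(ii) is Theorem \ref{T:necessary}. If (ii) holds, let $X$ be the space associated with the sets $H_i:=\{\kappa\geq i\}$, $i=1,\dots,n$. It is regular by Section \ref{S:space}, it carries a $p$-energy for every $p$ by Theorem \ref{T:energy}, and $d_m(p)=\kappa(p)$ by Theorem \ref{T:rank}. The exponents $\alpha$ and $\beta(p)$ in (\ref{E:exponents}) do not involve $\kappa$.
\end{proof}

\begin{remark}\mbox{}
\begin{enumerate}
\item[(i)] Theorem \ref{T:necessary} does not assume that $d_m$ is bounded. The construction treats bounded functions only, and its volume exponent $\alpha$ grows with the bound $n$.
\item[(ii)] The construction uses blocks of unbounded length and is not self-similar. We do not know which functions $p\mapsto d_m(p)$ occur for self-similar spaces.
\end{enumerate}
\end{remark}

\end{document}
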